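\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\epsilon=\varepsilon
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\polylg}{polylg}

\title{A Short Proof for the Price of Anarchy in\\
       Cooperative Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the cooperative network creation game, $n$ selfish players may share the
price $\alpha$ of any link, and each player minimizes its payments plus its
total distance to the others. Demaine, Hajiaghayi, Mahini, and Zadimoghaddam
proved that, on a complete host graph, the price of anarchy is polylogarithmic
in $n$ for every $\alpha$, and that equilibria have polylogarithmic diameter
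for $\alpha\le n\polylg n$.

We give a short, self-contained proof of this theorem that treats all values of
$\alpha$ at once. It grows a single ball, centered at a vertex of minimum total
distance, and needs no clustering. It also gives better bounds: the price of
anarchy is always $O(\lg^2 n)$, compared with $O(\lg^{3.58}n)$, and the diameter
is $O((1+\sqrt{\alpha/n})\lg n)$.
\end{abstract}

\section{Introduction}

A network is expensive both to build and to use, and saving on one expense tends
to raise the other. \emph{Network creation games}, proposed by Fabrikant et
al.~\cite{FLMPS03}, leave this trade-off to the nodes themselves. A link costs
$\alpha$, and each of the $n$ nodes wants to pay little while staying close to
all the others. The \emph{price of anarchy} compares the worst stable outcome
with the best network that a central planner could build.

In the original \emph{unilateral} model, a link is paid for by one of its
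endpoints. This paper concerns the \emph{cooperative} model~\cite{AEEMR06},
where anyone may contribute to any link. The stable outcomes are the
\emph{collaborative equilibria} of Demaine, Hajiaghayi, Mahini, and
Zadimoghaddam~\cite{DHMZ09}, in which no group of players profits from
renegotiating a single link.

\paragraph{Previous work.}
For the unilateral model, the price of anarchy is $2^{O(\sqrt{\lg n})}$ in
general. It is constant for $\alpha=O(n^{1-\epsilon})$~\cite{PODC07} and for
$\alpha>(1+\epsilon)n$~\cite{AM19}.

For the cooperative model, Albers et al.~\cite{AEEMR06} gave a bound that is
$O(n^{1/3})$ in the worst case. The main theorem of~\cite{DHMZ09} lowers this to
a polylogarithm for all $\alpha$ when the host graph is complete, that is, when
every link is available. Table~\ref{summary} lists its bounds. We know of no
other proof of this theorem and no later improvement. (The same paper has
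separate results on general host graphs, which we do not treat.)

The proof in~\cite{DHMZ09} tracks the smallest size of a ball of given radius.
It clusters a breadth-first-search level greedily around well-separated centers
and packs disjoint balls around them. This roughly squares the smallest size
while multiplying the radius by~$5$. A second growth lemma, with factor~$6$,
serves large $\alpha$. Further lemmas pass from half of the graph to all of it,
and three ranges of $\alpha$ are analyzed in turn.

\paragraph{Our results.}
We derive all the bounds in Table~\ref{summary} from one statement,
Theorem~\ref{main}.

The simplification comes from choosing the center of the ball. Suppose that $x$
is within distance $r$ of $u$, and consider a new link from $u$ to a vertex $t$
steps along a shortest path from $u$ to $y$. Using it, $x$ reaches $y$ in at most
$d(u,y)-(t-r-1)$ steps. The triangle inequality guarantees only
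$d(x,y)\ge d(u,y)-r$, so a saving is certain only when $t>2r+1$. An argument
based on this estimate must multiply the radius in every round, and so it needs
very fast growth. But if $u$ is a \emph{median}, a vertex of minimum total
distance, then $d(x,y)\ge d(u,y)$ holds \emph{on average over $y$}. Now $t$ need
only exceed $r$ by an additive term, and plain doubling of the one ball around
$u$ is enough. The clustering, the packing, and the squaring recurrences all
disappear.

Several ingredients are borrowed. Summing the benefits of links from a root to
one breadth-first-search level is the region-growing method
of~\cite{PODC07,DHMZ09}. Lemma~\ref{cost} is the girth bound of~\cite{DHMZ09},
and Lemma~\ref{small} pairs a ball with a shortest path, as that paper does for
general host graphs. We prove both from scratch. Rooting at a median is a
familiar device in the study of tree and nearly tree-like
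equilibria~\cite{FLMPS03,MS13,FGLZ23}. What we add is its use for ball growth,
in Lemma~\ref{growth}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
 & Range & Demaine et al.~\cite{DHMZ09} & This paper\\ \hline
Price of anarchy & $\alpha<n^{1-\epsilon}$
  & $O(1/\epsilon^{1+\lg5})$ & $O(1/\epsilon^2)$\\
 & $\alpha=O(n)$ & $O(\lg^{1+\lg5}n)$ & $O(\lg^2n)$\\
 & $\alpha>n$ & $O(1+\sqrt{n/\alpha}\,\lg^{1+\lg6}n)$
  & $O(1+\sqrt{n/\alpha}\,\lg^2n)$\\
 & constant once & $\alpha=\Omega(n\lg^{2+2\lg6}n)$
  & $\alpha=\Omega(n\lg^4n)$\\ \hline
Diameter & $\alpha=O(n)$ & $O(\lg^{\lg5}n)$ & $O(\lg n)$\\
 & $\alpha>n$ & $O(\sqrt{\alpha/n}\,\lg^{\lg6}n)$
  & $O(\sqrt{\alpha/n}\,\lg n)$\\ \hline
\end{tabular}
\caption{Bounds for the cooperative game in complete graphs, with
$\lg5\approx2.32$ and $\lg6\approx2.58$. The earlier bounds are those of the
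theorems in \cite[Section~4]{DHMZ09}; in the third row we supply the additive
$1$ that is left implicit there.}
\label{summary}
\end{table}

\section{Model}

Let $V$ be a set of $n\ge2$ players, and let $\alpha>0$. A joint strategy $s$
gives a bid $s(i,e)\ge0$ for every player $i$ and every pair $e$ of players. The
link $e$ is built when its bids total at least $\alpha$. The bidders then split
the price $\alpha$ in proportion to their bids, so nobody pays more than its
bid. Nothing is paid for a link that is not built.

Let $G=(V,E)$ be the resulting graph and $d$ its distance function. Player $i$
incurs its payments plus the \emph{usage cost} $\Dist(i)=\sum_{j\in V}d(i,j)$.
The total cost is therefore
\[
  c(s)=\alpha|E|+W,\qquad\text{where}\quad W=\sum_{x,y\in V}d(x,y)
\]
is a sum over ordered pairs.

A joint strategy is a \emph{collaborative equilibrium} if no nonempty coalition
can strictly lower the cost of each of its members by changing their bids on one
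link. This covers the equilibria of~\cite{DHMZ09}, where every such change must
hurt some member, and it covers all strong Nash equilibria. As usual,
disconnected outcomes, whose cost is infinite, are excluded. We call the graph of
a collaborative equilibrium an \emph{equilibrium graph}. The \emph{price of
anarchy} is the largest total cost of an equilibrium divided by the least total
cost of any joint strategy.

\section{Preliminaries}

Write $N_k(u)$ for the set of vertices at distance at most $k$ from $u$, and
$S_k(u)$ for the set at distance exactly $k$. A \emph{median} is a vertex that
minimizes $\Dist$. We fix a step length $L$, a growth factor $K$, and a number
of steps $h$:
\[
  L=\Bigl\lceil 2\sqrt{\alpha/n}\,\Bigr\rceil,\qquad
  K=\max\Bigl\{2,\frac{n}{2\alpha}\Bigr\},\qquad
  h=\lceil\log_K n\rceil .
\]
Because $nL^2\ge\max\{4\alpha,n\}$, these satisfy
\begin{equation}\label{params}
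  nL^2\ge 2K\alpha\ge4\alpha\qquad\text{and}\qquad K^h\ge n .
\end{equation}

The rules of the game enter only through the following lemma.

\begin{lemma}\label{local}
In an equilibrium graph, adding an edge lowers $W$ by at most $\alpha$, and
deleting an edge raises $W$ by at least $\alpha$.
\end{lemma}

\begin{proof}
Suppose that adding $e$ lowers each $\Dist(i)$ by $g_i\ge0$, where
$g=\sum_i g_i>\alpha$. Let every player with $g_i>0$ bid $\alpha g_i/g<g_i$ on
$e$. Then $e$ is built and all these players gain, a contradiction.

Suppose that deleting $e$ raises each $\Dist(i)$ by $\ell_i\ge0$, where
$\sum_i\ell_i<\alpha$. Then some player $i$ pays more than $\ell_i$ for $e$. It
gains by withdrawing its bid, whether or not $e$ survives, again a
contradiction.
\end{proof}

With the edge $\{u,v\}$ added, the distance from $x$ to $y$ is at most
$d(x,u)+1+d(v,y)$, and no distance grows. Hence, in an equilibrium graph, all
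$u,v\in V$ and $X,Y\subseteq V$ satisfy
\begin{equation}\label{shortcut}
  \sum_{x\in X}\sum_{y\in Y}\bigl(d(x,y)-d(x,u)-1-d(v,y)\bigr)\le\alpha .
\end{equation}
(If $u$ and $v$ are equal or already adjacent, no term is positive.)

The deletion half of Lemma~\ref{local} bounds the total cost in terms of $W$.

\begin{lemma}\label{cost}
Every equilibrium has total cost at most $(K+1)\alpha n+(2h+1)W$.
\end{lemma}

\begin{proof}
Call an edge \emph{short} if it lies on a cycle of length at most $2h$. Fix a
shortest path for every ordered pair of vertices, and let $b(e)$ be the number
of these paths that use $e$, so that $\sum_e b(e)=W$. If a short edge $e$ is
deleted, each of its $b(e)$ paths can be rerouted around the cycle with fewer
than $2h$ extra steps. Thus $\alpha\le2h\,b(e)$ by Lemma~\ref{local}, and the
short edges cost at most $2hW$ in all.

The other edges form a graph with no cycle of length at most $2h$. Suppose that
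there are more than $(K+1)n$ of them. Repeatedly deleting vertices of degree at
most $K+1$ then leaves a nonempty subgraph whose degrees all exceed $K+1$. From
any of its vertices there are more than $K^h\ge n$ non-backtracking walks of
length $h$, so two of them end at the same vertex. Their union contains a cycle
of length at most $2h$, a contradiction. So these edges cost at most
$(K+1)\alpha n$, and adding the usage cost $W$ gives the claim.
\end{proof}

\section{Cooperative Version in Complete Graphs}

We apply inequality~\eqref{shortcut} twice. The first application shows that a
ball is small if some vertex lies far outside it. The second shows that a small
ball around a median grows quickly. In both lemmas, $R$, $r$, and $t$ are
integers.

\begin{lemma}\label{small}
If two vertices $u,v$ of an equilibrium graph have $d(u,v)=5R>0$, then
$R^2\,|N_R(u)|\le\alpha$.
\end{lemma}

\begin{proof}
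Let $X=N_R(u)$, and let $Y$ consist of the last $R$ vertices of a shortest path
from $u$ to $v$. For $x\in X$ and $y\in Y$, we have
$d(x,y)\ge d(u,y)-R\ge3R$ and $d(x,u)+1+d(v,y)\le2R$. So each of the
$R\,|N_R(u)|$ terms of~\eqref{shortcut} is at least $R$.
\end{proof}

\begin{lemma}\label{growth}
If $u$ is a median of an equilibrium graph and $0\le r<t$, then
\[
  \alpha\,|S_t(u)|\ \ge\ |N_r(u)|\,\bigl((t-r-1)\,n-t\,|N_t(u)|\bigr).
\]
\end{lemma}

\begin{proof}
We omit $u$ from the notation for balls and spheres. Assign each $y\notin N_t$
to a vertex $v\in S_t$ on a shortest path from $u$ to $y$, so that
$d(v,y)=d(u,y)-t$. For each $v\in S_t$, apply~\eqref{shortcut} with $X=N_r$ and
with $Y$ the set of vertices assigned to $v$. Adding these inequalities and using
$d(x,u)\le r$ gives
\[
  \alpha\,|S_t|\ \ge\ \sum_{x\in N_r}\ \sum_{y\notin N_t}
     \bigl(d(x,y)-d(u,y)+t-r-1\bigr).
\]
Fix $x\in N_r$. Summed over \emph{all} $y\in V$, the differences
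$d(x,y)-d(u,y)$ give $\Dist(x)-\Dist(u)\ge0$, because $u$ is a median. Each
difference is at most $r$, so those with $y\notin N_t$ sum to at least
$-r|N_t|$. The inner sum is therefore at least
\[
  (t-r-1)(n-|N_t|)-r|N_t|\ \ge\ (t-r-1)\,n-t\,|N_t| . \qedhere
\]
\end{proof}

Together, the two lemmas leave no room for a distant vertex.

\begin{theorem}\label{main}
For all $\alpha>0$, every equilibrium graph has diameter less than $20Lh$, and
the price of anarchy is $O(1+h^2/L)$.
\end{theorem}

\begin{proof}
Let $u$ be a median and let $R=2Lh$. Suppose that some vertex is at distance
$5R$ from $u$. By Lemma~\ref{small} and~\eqref{params}, every $t\le R$ satisfies
\[
  t\,|N_t(u)|\le R\,|N_R(u)|\le\alpha/R\le nL/2 .
\]
Let $0\le r\le R-2L$. For each of the $L$ integers $t$ with $r+L<t\le r+2L$,
Lemma~\ref{growth} now gives $\alpha|S_t(u)|\ge|N_r(u)|\,nL/2$. These spheres
are disjoint subsets of $N_{r+2L}(u)$, so
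\[
  |N_{r+2L}(u)|\ \ge\ \frac{nL^2}{2\alpha}\,|N_r(u)|\ \ge\ K\,|N_r(u)| .
\]
Starting from $|N_0(u)|=1$, we reach $|N_R(u)|\ge K^h\ge n$ in $h$ steps. This
is impossible, since a vertex lies outside $N_R(u)$. As the graph is connected,
every vertex is thus at distance less than $5R$ from $u$, and the diameter is
less than $10R=20Lh$.

It follows that $W\le20Lh\,n^2$. Also $(K+1)\alpha\le3\alpha+n/2$, so by
Lemma~\ref{cost} an equilibrium costs $O(n(\alpha+n)+Lh^2n^2)$. Every connected
network costs at least $(n-1)(\alpha+n)$. Because $L^2=\Theta(1+\alpha/n)$, the
ratio is
\[
  O\Bigl(1+\frac{Lh^2}{1+\alpha/n}\Bigr)=O(1+h^2/L). \qedhere
\]
\end{proof}

The entries of Table~\ref{summary} follow by substitution.

\begin{corollary}
In the cooperative game on a complete host graph, the price of anarchy is
$O(\lg^2n)$ for every $\alpha$, and equilibrium graphs have polylogarithmic
diameter for $\alpha\le n\polylg n$. More precisely:
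\begin{enumerate}
\item[\rm(a)] For $\alpha\le n^{1-\epsilon}$ with $0<\epsilon\le1$, the price of
  anarchy is $O(1/\epsilon^2)$ and the diameter is $O(1/\epsilon)$.
\item[\rm(b)] For $\alpha=O(n)$, the price of anarchy is $O(\lg^2n)$ and the
  diameter is $O(\lg n)$.
\item[\rm(c)] For $\alpha>n$, the price of anarchy is
  $O(1+\sqrt{n/\alpha}\,\lg^2n)$ and the diameter is
  $O(\sqrt{\alpha/n}\,\lg n)$. In particular, the price of anarchy is $O(1)$ for
  $\alpha=\Omega(n\lg^4n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We always have $h\le\lceil\lg n\rceil$. Moreover $L=O(1)$ in cases (a) and (b),
and $L=\Theta(\sqrt{\alpha/n})$ in case (c). In case (a),
$K^2\ge2\cdot n/(2\alpha)\ge n^{\epsilon}$, so $h\le\lceil2/\epsilon\rceil$. Now
apply Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AEEMR06}
S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty.
On Nash equilibria for a network creation game.
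In \emph{Proc.\ SODA}, 2006.

\bibitem{AM19}
C.~\`Alvarez and A.~Messegu\'e.
On the price of anarchy for high-price links.
In \emph{Proc.\ WINE}, pages 316--329, 2019. arXiv:1909.09799.

\bibitem{PODC07}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in network creation games.
\emph{ACM Transactions on Algorithms}, 8(2), Article 13, 2012.
Preliminary version in \emph{Proc.\ PODC}, 2007.

\bibitem{DHMZ09}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in cooperative network creation games.
In \emph{Proc.\ STACS}, pages 301--312, 2009. arXiv:0902.1400.
Also in \emph{ACM SIGecom Exchanges}, 8(2), 2009.

\bibitem{FLMPS03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
On a network creation game.
In \emph{Proc.\ PODC}, pages 347--351, 2003.

\bibitem{FGLZ23}
T.~Friedrich, H.~Gawendowicz, P.~Lenzner, and A.~Zahn.
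The impact of cooperation in bilateral network creation.
In \emph{Proc.\ PODC}, 2023. arXiv:2207.03798.

\bibitem{MS13}
M.~Mihal\'ak and J.~C. Schlegel.
The price of anarchy in network creation games is (mostly) constant.
\emph{Theory of Computing Systems}, 53(1):53--72, 2013.

\end{thebibliography}

\end{document}
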